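\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\W}{\mathcal W}
\newcommand{\bh}{\mathbf h}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dd}{\,\mathrm d}

\title{Optimal exponents of convergence in functional non-central limit theorems for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We integrate a non-linear function of a long-range dependent Gaussian field over growing windows and compare the law of the resulting process with its Hermite-type limit. The best possible exponents of convergence are found in the Prokhorov and Wasserstein metrics on $C[0,1]$, for all dimensions, all Hermite ranks and the whole range of long-range dependence. The function need not be square integrable. For even ranks the exponent can be twice the one given by the standard coupling. As a consequence, the Kolmogorov rate of Anh, Leonenko, Olenko and Vaskovych is improved for all values of the parameters, and the new rate holds for joint distributions of arbitrarily many windows.
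\end{abstract}

\noindent\textit{MSC:} Primary 60G60; secondary 60F17, 60H07.\\
\textit{Keywords:} Rate of convergence, non-central limit theorem, random field, long-range dependence, Hermite-type process, Prokhorov metric.

\section{Introduction}

Let $\eta$ be a long-range dependent Gaussian field on $\R^d$, and let $K_r$ be the integral of $G(\eta(x))$ over the dilation $\Delta(r)$ of a fixed window. Excursion volumes and empirical moments are typical examples. Dobrushin and Major \cite{DM} and Taqqu \cite{Taq} discovered that the limit of such functionals lies in the Wiener chaos whose order is the Hermite rank $\kappa$ of $G$; see \cite{LO} for the present setting. Statistics that involve many windows at once require the limit of the whole process $t\mapsto K_{rt}$.

The published rates for non-Gaussian limits concern a single window. Breton and Nourdin \cite{BN} treated Hermite variations of fractional Brownian motion. For random fields, rank two was studied in \cite{ALO} and general ranks by Anh, Leonenko, Olenko and Vaskovych \cite{ALOV}. Let $\alpha$ be the decay exponent of the covariance and $\tau$ the index of the remainder of the slowly varying factor. Theorem~5 of \cite{ALOV} gives a Kolmogorov rate $o(r^{-\varkappa})$ whose exponent is at most
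\begin{equation}\label{old}
\frac13\min\Big(\frac{\alpha(d-\kappa\alpha)}{d-(\kappa-1)\alpha},\,-2\tau\Big).
\end{equation}
The factor $1/3$ is reached there only if the limit is known to have a bounded density. Functionals on hypersurfaces were considered in \cite{OV}. For $d=1$, smoothness of the limit densities of all orders was recently proved by Moldavskaya \cite{Mol}.

At the level of processes, rates are known for Gaussian limits, see \cite{Bor,AB,BC}. Almost sure reduction principles for long memory sequences can be found in \cite{CCK}; such results do not determine distances between laws. Limit theorems for $G$ with infinite variance were obtained in \cite{SH}. We know of no published rate in a path-space metric for non-Gaussian Hermite-type limits.

In this paper we find the optimal exponents in the Prokhorov and Wasserstein metrics on $C[0,1]$. For square integrable $G$ the Prokhorov exponent is
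\begin{equation}\label{new}
\min\Big(\frac\alpha2,\,-\tau,\,\frac{d-\kappa\alpha}3\Big)\ \text{ for odd }\kappa,\qquad
\min\Big(\alpha,\,-\tau,\,\frac{d-\kappa\alpha}3\Big)\ \text{ for even }\kappa .
\end{equation}
In the Wasserstein metric the denominator $3$ becomes $2$. The exponent (\ref{new}) always exceeds (\ref{old}), and it is also valid for the Kolmogorov distance between joint distributions of any number of windows. We use only the spectral assumption of \cite{ALOV}, and we allow $G\in L_p$ with $p<2$.

Following \cite{DM}, the usual approach builds the functional and its limit from the same white noise. For even $\kappa$ this coupling cannot give the exponent $\alpha$, because the chaos of order $\kappa+1$ has relative size $r^{-\alpha/2}$. We show that odd chaoses act on the law of the path only to second order. The proof represents them, scale by scale, as Malliavin derivatives of the process along explicit polynomial directions. Approximate controls whose residual is treated separately were used, for a different purpose, by Hairer and Mattingly \cite{HM}. Our bookkeeping across scales resembles the $J$-method of real interpolation.

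Section~\ref{s2} fixes the notation. Section~\ref{s3} contains the assumption and preliminary estimates. Two properties of the limit process are established in Section~\ref{s4}. The rates and their optimality are proved in Section~\ref{s5}, and Section~\ref{s6} lists what remains open.

\section{Notations}\label{s2}

We write $|A|$ for Lebesgue measure, $\|x\|$ for the Euclidean norm, $\|\cdot\|_q$ for the norm in $L_q(\Omega)$, and $|V|_r:=\sup_{0\le t\le r}|V(t)|$. The parameter $r$ is always large, and $\delta>0$ is arbitrarily small. Positive constants $C,c$ may depend on $\delta$ and $q$, but not on $r$.

The window is $\Delta=\{x:\|x\|_\Delta\le1\}$, where $\|\cdot\|_\Delta$ is Lipschitz, positively homogeneous of degree one, and positive outside the origin. Every convex body with the origin in its interior has this form. Put $\Delta(t)=\{x:\|x\|_\Delta\le t\}$.

Let $\phi$ be the standard normal density and $H_j$ the Hermite polynomials. For $G\in L_p(\phi)$, $p>1$, put $C_j=\int GH_j\phi$. The function $G$ has Hermite rank $\kappa\ge1$ if $C_0=\dots=C_{\kappa-1}=0\ne C_\kappa$.

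\begin{definition}
For random elements $Y,X$ of $C[0,1]$, the Wasserstein and Prokhorov distances are
\[
\W_q(Y,X)=\inf\big\||Y-X|_1\big\|_q,\qquad
\pi(Y,X)=\inf\{\varepsilon:\ P(|Y-X|_1>\varepsilon)\le\varepsilon\},
\]
where the infima run over all couplings. The same symbols are used for other normed spaces. Fix $t_*\in(0,1]$. The Kolmogorov distance is
\[
\rho(Y,X)=\sup\big|P(Y(t_i)\le z_i,\ i\le k)-P(X(t_i)\le z_i,\ i\le k)\big|,
\]
with the supremum over all $k\ge1$, $t_i\in[t_*,1]$ and $z_i\in\R$.
\end{definition}

For $t_*=1$ this is the metric of \cite{ALOV}. By Markov's inequality, $\pi\le\W_q^{q/(q+1)}$.

A \emph{polynomial} is a real or Hilbert-valued element of a finite sum of Wiener chaoses whose order is bounded independently of $r$. We write $D_\bh V=\langle DV,\bh\rangle$ for the Malliavin derivative in a possibly random direction $\bh$, and $D^*$ for the adjoint of $D$. We use the following facts freely, see \cite{Nu}. All $L_q(\Omega)$-norms of polynomials are equivalent. Hence $\|VV'\|_2\le C\|V\|_2\|V'\|_2$ and $\|\max_{i\le n}|V_i|\|_q\le Cn^\delta\max_i\|V_i\|_2$. Moreover, $\|D^*\bh\|_2\le C\|\bh\|_2$ for polynomial $\bh$.

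We also use Kolmogorov's chaining bound, in the variable $t^d$. If $V(0)=0$ and $\gamma>d/2$, then
\begin{equation}\label{chain}
\|V(t)-V(s)\|_2\le|t^d-s^d|^{\gamma/d}\ \text{ on }[0,r]\quad\Longrightarrow\quad\big\||V|_r\big\|_2\le Cr^\gamma
\end{equation}
for a continuous version of $V$. For polynomial $V$ the conclusion holds in every $L_q(\Omega)$.

\section{Assumptions and auxiliary results}\label{s3}

Let $c_2\|\lambda\|^{\alpha-d}$ be the spectral density of the kernel $\|x\|^{-\alpha}$. The following is Assumption~2 of \cite{ALOV}. Their separate condition on the covariance is not needed.

\begin{assumption}\label{A}
The field $\eta$ is measurable, homogeneous and Gaussian, with zero mean, unit variance and spectral density
\[
f(\lambda)=c_2\|\lambda\|^{\alpha-d}L(1/\|\lambda\|),\qquad0<\alpha<d/\kappa .
\]
Here $L\ge0$ is bounded on bounded sets and slowly varying at infinity, and for large $r$
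\begin{equation}\label{gr}
|L(tr)/L(r)-1|\le Cg(r)\int_1^tv^{\tau-1}\dd v,\qquad t\ge1,
\end{equation}
where $g$ is regularly varying with index $\tau\le0$ and $g(r)\to0$.
\end{assumption}

Let $B$ be the covariance of $\eta$ and put $\beta:=d-\kappa\alpha/2$. We study
\[
K_t:=\int_{\Delta(t)}G(\eta(x))\dd x,\qquad Y_r(t):=\frac{\kappa!\,K_{rt}}{C_\kappa r^{\beta}L^{\kappa/2}(r)},\quad0\le t\le1 .
\]
Let $J$ be the least integer with $J\alpha\ge d$, so that $J>\kappa$. Put $\Pi G=\sum_{j<J}C_jH_j/j!$ and $I_j(t)=\int_{\Delta(t)}H_j(\eta(x))\dd x$. Write $\eta(x)=\int e^{i(\lambda,x)}\sqrt{f(\lambda)}\,W(\mathrm d\lambda)$. For $1\le j<J$ define the Hermite-type processes by the multiple Wiener--It\^o integrals
\[
X_j(t):=c_2^{j/2}\int_{\R^{dj}}'\widehat{\mathbf 1}_{\Delta(t)}(\lambda_1+\dots+\lambda_j)\prod_{i=1}^j\|\lambda_i\|^{(\alpha-d)/2}W(\mathrm d\lambda_i),
\]
where $\widehat\varphi(\lambda)=\int e^{i(\lambda,x)}\varphi(x)\dd x$. They are jointly self-similar with indices $d-j\alpha/2$. If $a_i>0$ and $a=\sum a_i<d$, then for bounded Borel sets $A$
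\begin{equation}\label{riesz}
\int|\widehat{\mathbf 1}_A(\lambda_1+\dots+\lambda_j)|^2\prod_i\|\lambda_i\|^{a_i-d}\dd\lambda_i=C\int_A\int_A\frac{\mathrm dx\dd y}{\|x-y\|^{a}}\le C|A|^{2-a/d}.
\end{equation}
So, by (\ref{chain}), $X_j$ is continuous and $\||X_j|_r\|_q\le Cr^{d-j\alpha/2}$.

\begin{lemma}\label{std}
Let Assumption~\ref{A} hold, $1\le j<J$ and $q<\infty$.

{\rm(a)} If $G\in L_p(\phi)$, $1<p\le2$, and $S(t)=\int_{\Delta(t)}(G-\Pi G)(\eta(x))\dd x$, then $\||S|_r\|_p\le Cr^{d/p+\delta}$.

{\rm(b)} If $\tau<0$, then $L(r)=L_\infty+O(g(r))$ with $0<L_\infty<\infty$, and
\[\big\||I_j-L_\infty^{j/2}X_j|_r\big\|_q\le Cr^{\max(d/2,\,d-j\alpha/2+\tau)+\delta}.\]

{\rm(c)} If $\tau=0$, then $\||I_j-L^{j/2}(r)X_j|_r\|_q\le Cg(r)L^{j/2}(r)r^{d-j\alpha/2}$.
\end{lemma}

\begin{proof}
(a) The density $f$ belongs to $L_s(\R^d)$ for $1\le s<d/(d-\alpha)$. Since $J\ge\max(2,d/\alpha)$, the Hausdorff--Young inequality gives $B\in L_s(\R^d)$ for all $s>J$. By H\"older's inequality,
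\begin{equation}\label{BJ}
\int_A|B(x)|^J\dd x\le C|A|^\delta .
\end{equation}
Thus $\int_A(G-\Pi G)(\eta)$ has variance at most $C\|G\|^2_{L_2(\phi)}|A|^{1+\delta}$. By (\ref{chain}), the sublinear map $G\mapsto|S|_r$ has norm at most $Cr^{d/2+\delta}$ from $L_2(\phi)$ to $L_2(\Omega)$. For every $p_0>1$ its norm from $L_{p_0}(\phi)$ to $L_{p_0}(\Omega)$ is at most $Cr^d$, because $\Pi$ is bounded on $L_{p_0}(\phi)$. Apply Marcinkiewicz interpolation with $p_0$ close to $1$.

(b) For a constant $l$, the variance of the increment of $I_j-l^{j/2}X_j$ over $A=\Delta(t)\setminus\Delta(s)$ is a constant multiple of the first integral in (\ref{riesz}), with $a_i=\alpha$ and the extra factor
\begin{equation}\label{fac}
\Big(\prod_iL^{1/2}(1/\|\lambda_i\|)-l^{j/2}\Big)^2 .
\end{equation}
If $\tau<0$, the right side of (\ref{gr}) is $O(g(r))$ uniformly in $t$, which proves the claim about $L$. So $L$ is bounded, and for $l=L_\infty$ and $0\le b<-\tau$ the factor (\ref{fac}) is at most $C\sum_i\|\lambda_i\|^{2b}$. Take $b$ just below $\min(-\tau,(d-j\alpha)/2)$ and apply (\ref{riesz}) and (\ref{chain}).

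(c) We have $|L^{1/2}(r/s)L^{-1/2}(r)-1|\le Cg(r)(s^\delta+s^{-\delta})$ for all $s>0$. For $s\le1$ this is (\ref{gr}). For $1\le s\le r/r_0$, with $r_0$ a large constant, use (\ref{gr}) at the point $r/s$ and Potter's bounds \cite[Theorem 1.5.6]{BGT}. For $s>r/r_0$ the left side is $O(r^{\delta/2})$, while $g(r)s^\delta\ge cr^{\delta/2}$. Hence, for $l=L(r)$, the factor (\ref{fac}) is at most $Cg^2(r)l^j\prod_i((r\|\lambda_i\|)^{2\delta}+(r\|\lambda_i\|)^{-2\delta})$. By (\ref{riesz}) the variance is at most $Cg^2(r)l^jr^{2d-j\alpha}(|A|/r^d)^{2-(j\alpha+2j\delta)/d}$. Now use (\ref{chain}).
\end{proof}

Fix a smooth radial function $\vartheta\ge0$, supported in $\{\|x\|\le1/2\}$, with $\int\vartheta^2=1$.

\begin{lemma}\label{diff}
Let $1\le j<J$, and let $V$ be $X_j$, or $I_j$ for a field with $\tau<0$. Let $\mathfrak m$ be a signed measure of total variation at most one that is supported in an interval of length $m$ in $[0,R]$ and annihilates all algebraic polynomials of degree less than $2d$. Then
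\[\Big\|\int V\dd\mathfrak m\Big\|_2^2\le CR^{d-1}m^{d+1-j\alpha}.\]
\end{lemma}

\begin{proof}
Put $\Phi(t)=\mathfrak m([t,\infty))$ and $\varphi(x)=\Phi(\|x\|_\Delta)$. The function $\Phi$ vanishes outside the interval and is orthogonal to $1,t,\dots,t^{2d-2}$. Also $\|\varphi\|^2_{L_2}\le CmR^{d-1}$. With $\vartheta_v=v^{-d}\vartheta(\cdot/v)$, the bound $f\le C\|\lambda\|^{\alpha-d}$ gives
\[
\Big\|\int V\dd\mathfrak m\Big\|_2^2\le C\int|\widehat\varphi(\lambda)|^2\|\lambda\|^{j\alpha-d}\dd\lambda=C\int_0^\infty\|\vartheta_v*\varphi\|_{L_2}^2v^{d-j\alpha-1}\dd v .
\]
Let $v\ge m$ and compute $\vartheta_v*\varphi(x)$ in polar coordinates. On each ray, $\varphi$ is supported in a segment of length $O(m)$. The Taylor polynomial of degree $d-1$ of $s\mapsto\vartheta_v(x-s\omega)$, multiplied by the Jacobian $s^{d-1}$, contributes zero. The Taylor remainder on the segment is at most $C(m/v)^dv^{-d}\mathbf 1_{\{\|x-s\omega\|\le Cv\}}$. By Young's inequality, $\|\vartheta_v*\varphi\|_{L_2}\le C\min(1,(m/v)^d)\|\varphi\|_{L_2}$ for all $v$. It remains to integrate over $v$.
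\end{proof}

We next introduce a reference field, using a standard finite-range decomposition of the Riesz kernel. Let $W_0$ be a real white noise on $\R^d\times(0,\infty)$, and let $\mu(v)=c\min(1,v^{-1-\alpha})$ be a probability density on $(0,\infty)$. Put
\[
\zeta_E(x)=\int_{\R^d\times E}\sqrt{\mu(v)}\,v^{-d/2}\vartheta\Big(\frac{x-y}v\Big)W_0(\mathrm dy,\mathrm dv),\qquad\zeta=\zeta_{(0,\infty)} .
\]
The field $\zeta$ has unit variance. Its covariance is non-negative and equals $l\|x\|^{-\alpha}$ for $\|x\|\ge1$, where $l>0$ is a constant. Its spectral density is $f_0(\lambda)=C\int\mu(v)v^d|\widehat\vartheta(v\lambda)|^2\dd v$. The difference $c_2l\|\lambda\|^{\alpha-d}-f_0(\lambda)$ is a smooth bounded function. So $\zeta$ satisfies Assumption~\ref{A} with $\tau=\alpha-d$ and $L_\infty=l$. By Lemma~\ref{std}(b) there is a coupling such that, simultaneously for all $1\le j<J$,
\begin{equation}\label{ref}
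\Big\|\sup_{t\le r}\Big|X_j(t)-l^{-j/2}\int_{\Delta(t)}H_j(\zeta(x))\dd x\Big|\Big\|_q\le Cr^{d/2+\delta}.
\end{equation}

Restricting the integral for $f_0$ to $v\le c/\|\lambda\|$ gives $f_0\ge c\min(\|\lambda\|^{\alpha-d},\|\lambda\|^{-d-1})$. Hence every $h$ in the Sobolev space $W_2^d(\R^d)$ is a Cameron--Martin shift of $\zeta$. That is, there is a direction $\bh$, linear in $h$, with $D_\bh\zeta(x)=h(x)$ and
\begin{equation}\label{CM}
\|\bh\|^2=C\int\frac{|\widehat h|^2}{f_0}\le C\ell^{\alpha-d}\sum_{|k|\le d}\ell^{2|k|}\|\partial^kh\|_{L_2}^2\qquad\text{for all }\ell\ge1 .
\end{equation}

Let $P_s=H_\kappa+s\sum_{\kappa<j<J}b_jH_j$, with fixed $b_j$ and $|s|\le1$. The shift $h$ changes $P_s(\zeta)$ at the rate $P_s'(\zeta)h$. The next lemma inverts the factor $P_s'(\zeta)$ up to an error that behaves like white noise.

\begin{lemma}\label{ctrl}
Fix $\theta>0$ and let $\ell\ge r^\theta$. There is a smooth polynomial field $\Theta=\Theta_{\ell,s}$ such that $\|\partial^k\Theta(x)\|_2\le C_k\ell^{(\kappa-1)\alpha/2-|k|}$, and $\xi:=P_s'(\zeta)\Theta-1$ satisfies
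\begin{equation}\label{xi}
\|\xi(x)\|_2\le C\ell^{d/2},\qquad\Big\|\int\varphi\,\xi\Big\|_2\le C\ell^{d/2}\|\varphi\|_{L_2}
\end{equation}
for all non-random $\varphi$ supported in $\Delta(16r)$. The constants do not depend on $\ell$ or $s$, and $\Theta$ depends polynomially on $s$.
\end{lemma}

\begin{proof}
Let $\mathcal F_v$ be generated by $W_0$ on $\R^d\times(v,\infty)$. For a centred Gaussian $Z$ with variance $\varsigma^2$ write $[Z]_j=\varsigma^jH_j(Z/\varsigma)$. Then $\E(H_j(\zeta(x))\mid\mathcal F_v)=[\zeta_{(v,\infty)}(x)]_j$, and this variable has norm $O(v^{-j\alpha/2})$.

Take $Z=\zeta_{(\ell,2\ell]}$, so that $\varsigma^2\asymp\ell^{-\alpha}$. Gaussian integration by parts gives, at every point,
\[
\E\big(P_s'(\zeta)[Z]_{\kappa-1}\mid\mathcal F_{2\ell}\big)=\varsigma^{2\kappa-2}\,\E\big(P_s^{(\kappa)}(\zeta)\mid\mathcal F_{2\ell}\big)=\kappa!\,\varsigma^{2\kappa-2}(1+\Xi),
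\]
where $\Xi=s\sum_jb_j\binom j\kappa[\zeta_{(2\ell,\infty)}]_{j-\kappa}$ and $\|\Xi\|_2\le C\ell^{-\alpha/2}$. Fix an integer $N\ge d/(\theta\alpha)$ and put
\[
\Theta=\frac{[Z]_{\kappa-1}}{\kappa!\,\varsigma^{2\kappa-2}}\sum_{i<N}(-\Xi)^i .
\]
The derivatives of order $k$ of $Z$ and $\zeta_{(2\ell,\infty)}$ have norms $O(\ell^{-\alpha/2-|k|})$. This proves the bound on $\partial^k\Theta$ and the first bound in (\ref{xi}). Also $\E(\xi\mid\mathcal F_{2\ell})=-(-\Xi)^N$.

Let $v=\|x-y\|$. If $v\ge2\ell$, then $\xi(x)$ and $\xi(y)$ are independent given $\mathcal F_{2\ell}$. So $|\E\xi(x)\xi(y)|\le C\ell^{-N\alpha}\le Cr^{-d}$. If $v<2\ell$, then $\Theta$ is $\mathcal F_{v/2}$-measurable, and $\zeta(x),\zeta(y)$ are independent given $\mathcal F_{v/2}$. Since $P_s'$ contains only Hermite polynomials of order at least $\kappa-1$, we get $|\E\xi(x)\xi(y)|\le C(\ell/v)^{(\kappa-1)\alpha}$. Therefore $\int_{\Delta(16r)}|\E\xi(x)\xi(y)|\dd y\le C\ell^d$, and Schur's test completes the proof.
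\end{proof}

\section{L\'evy concentration functions and odd perturbations of $X_\kappa$}\label{s4}

Write $Q(M,\varepsilon)=\sup_zP(z<M\le z+\varepsilon)$. For $k=1$ and $\kappa\geq3$, the next result raises the unconditional exponent $1/\kappa$ of \cite[Theorem 4]{ALOV} to any number below one.

\begin{theorem}\label{conc}
For every $a\in(0,1)$ there is $C$ such that $M=\max_{i\le k}(X_\kappa(t_i)-z_i)$ satisfies $Q(M,\varepsilon)\le C\varepsilon^a$ for all $\varepsilon>0$, $k\ge1$, $t_i\in[t_*,1]$ and $z_i\in\R$.
\end{theorem}

\begin{proof}
Define $M_r$ in the same way from $Z_r(t)=l^{-\kappa/2}r^{-\beta}\int_{\Delta(rt)}H_\kappa(\zeta)$. By (\ref{ref}) and self-similarity, there is a coupling with $\|M-M_r\|_2\le Cr^{-b}$, where $b=(d-\kappa\alpha)/4$.

Let $u_0$ be smooth and supported in $\Delta(t_*)$, with $\int u_0=1$, and put $u=r^{-d}u_0(\cdot/r)$. Take $\ell=r^{1-\theta}$ with $\theta<1/2$, and let $\bh$ correspond to $h=u\Theta_{\ell,0}$. By (\ref{CM}), $\|\bh\|_2\le Cr^{-\beta+\theta d/2}$. For all $t\ge t_*$,
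\[
D_\bh Z_r(t)=l^{-\kappa/2}r^{-\beta}(1+A),\qquad A=\int u\xi,\qquad\|A\|_2\le Cr^{-\theta d/2}.
\]
The derivative of a finite maximum equals the derivative of one of its terms, so $D_\bh M_r$ has the same value.

Given an interval of length $3\varepsilon$, choose a smooth increasing $\Psi$ with values in $[0,1]$, such that $\Psi'\le C/\varepsilon$ everywhere and $\Psi'\ge c/\varepsilon$ on the interval. Then
\[
\E\,\Psi'(M_r)(1+A)=l^{\kappa/2}r^\beta\,\E\,\Psi(M_r)D^*\bh\le Cr^{\theta d/2}.
\]
As $A$ is a polynomial, $\E(1+|A|)\mathbf 1_{\{|A|>1/2\}}$ decays faster than any power of $r$. Hence $Q(M_r,3\varepsilon)\le C(\varepsilon r^{\theta d/2}+r^{-b})$, and
\[Q(M,\varepsilon)\le C(\varepsilon r^{\theta d/2}+r^{-b}+\varepsilon^{-2}r^{-2b}).\]
For small $\varepsilon$, take $r=\varepsilon^{-2/b}$, with $\theta$ small enough.
\end{proof}

The following theorem is the key to the case of even ranks.

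\begin{theorem}\label{odd}
Let $\kappa$ be even and $V=\sum_jc_jX_j$, where the sum is over odd $j$ with $\kappa<j_0\le j<J$. Put $\gamma=\max(d/2,\ \beta-(j_0-\kappa)\alpha)$. Then, in the space $C[0,r]$ and for every $q<\infty$,
\[\W_q(X_\kappa+V,\,X_\kappa)\le Cr^{\gamma+\delta}.\]
\end{theorem}

Note that $V$ itself has size $r^{\beta-(j_0-\kappa)\alpha/2}$. We first pass to finite dimension. Put $b_j=c_jl^{(\kappa-j)/2}$, $n=\lceil r^d\rceil$ and $t_k=k^{1/d}$. Let $\Sigma_k$ be a standard Gaussian random walk independent of $W_0$, and add its $n$ steps to the underlying Gaussian space. Define
\[
\bY_s=\Big(\int_{\Delta(t_k)}P_s(\zeta(x))\dd x+\Sigma_k\Big)_{1\le k\le n},\qquad\mathbf U=\bY_1-\bY_0 ,
\]
so that $\bY_s=\bY_0+s\mathbf U$. Each set $\Delta(t_k)\setminus\Delta(t_{k-1})$ has volume $|\Delta|$. So linear interpolation between the points $t_k$ costs $O(r^\delta)$ in every $L_q(\Omega)$, while the walk costs $O(r^{d/2})$. By (\ref{ref}) it suffices to prove that, in $\R^n$ with the maximum norm,
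\begin{equation}\label{goal}
\W_q(\bY_1,\bY_0)\le Cr^{\gamma+\delta}.
\end{equation}

Fix a small $\theta>0$, and let $\Lambda$ be the power of two in $[r^\theta,2r^\theta)$.

\begin{lemma}\label{dec}
For $|s|\le1$ one can write $\mathbf U=\sum_iy^i$ with $O(\ln^3r)$ terms $y^i=D_{\bh^i}\bY_s$. The directions $\bh^i$ are polynomials and depend polynomially on $s$. There are numbers $\mathsf h_i,\mathsf y_i$, independent of $s$, such that
\[
\|\bh^i\|_2\le\mathsf h_i,\qquad\max_k\|y_k^i\|_2\le\mathsf y_i,\qquad\mathsf h_i\mathsf y_i\le C\Lambda^{2d}r^\gamma .
\]
\end{lemma}

\begin{proof}
We call $\mathsf h_i\mathsf y_i$ the cost of a term. Any polynomial vector $y$ equals $D_\bh\bY_s$ for the direction $\bh$ that shifts the steps of the walk by $y_k-y_{k-1}$, where $y_0=0$. We call this the trivial representation. By linearity we may treat a single term $U(t)=\int_{\Delta(t)}H_j(\zeta)$, $j\ge j_0$. Functions of $t$ are identified with the vectors of their values at the points $t_k$.

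\emph{Step 1. Splitting into scales.} Let $\chi$ be smooth and supported in $[1/2,2]$, with $\sum_R\chi(t/R)=1$ for $t\ge1$, where $R=1,2,4,\dots$. Only $R\le4r$ matter. Let $\psi$ be smooth and supported in $[-1/8,1/8]$, with integral one and vanishing moments of orders $1,\dots,2d-1$. Put $\psi_m=m^{-1}\psi(\cdot/m)$.

The function $\chi(\cdot/R)U$ is the sum of the remainder $\chi(\cdot/R)(U-\psi_{R^{-d}}*U)$ and the functions
\[
y=\chi(\cdot/R)\,\psi_R*U\quad(m=R),\qquad y=\chi(\cdot/R)\,(\psi_m-\psi_{2m})*U\quad(R^{-d}\le m<R),
\]
where $m$ runs over powers of two. By Lemma~\ref{diff}, and by $\|U(t)\|_2\le Ct^{d-j\alpha/2}$ when $m=R$,
\begin{equation}\label{y}
\|y^{(k)}(t)\|_2\le C_k\,a\,m^{-k},\qquad a^2:=R^{d-1}m^{d+1-j\alpha}.
\end{equation}
By the same lemma the remainder has norm $O(1)$. It vanishes except at $O(R^d)$ points $t_k$, so its trivial representation costs $O(R^{d/2})$.

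Put $b=aR^{1-d}/m$, so that $ab=m^{d-j\alpha}$. The increments $y(t_k)-y(t_{k-1})$ have norm $O(b)$. So the trivial representation of $y$ costs $CR^{d/2}m^{d-j\alpha}$, which is sufficient if $m<\Lambda^2$. From now on $m\ge\Lambda^2$.

\emph{Step 2. Approximate representation of $y$.} Let $\ell$ be a power of two in $[\Lambda,m/\Lambda]$. We construct $\bh_\ell$ such that, with $e^\ell:=y-D_{\bh_\ell}\bY_s$,
\begin{align}
\|\bh_\ell\|_2&\le CbR^{d/2}\ell^{(\kappa\alpha-d)/2},\label{e1}\\
\|e^\ell_k\|_2&\le C\mathsf e,\qquad\mathsf e:=b(\Lambda\ell^{d+1}R^{d-1})^{1/2},\label{e2}\\
\|e_k^\ell-e_{k-1}^\ell\|_2&\le Cb\,\ell^{d/2}\,\mathbf 1_{\{k\le CR^d\}}.\label{e3}
\end{align}
Fix an integer $N\ge2d/\theta$.

Mollify $\|\cdot\|_\Delta$ on the scale $\ell/R$, restrict the result to the unit sphere $\mathbb S$, and extend it homogeneously with degree one. This gives a function $\sigma$ with $|\sigma(x)-\|x\|_\Delta|\le C\ell$ and $|\partial^k\sigma(x)|\le C\ell^{1-|k|}$, $|k|\ge1$, for $\|x\|\asymp R$. For a smooth function $z$ vanishing near zero put
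\[
u[z](x)=\frac{z'(\sigma(x))\,\sigma(x)}{|\mathbb S|\,\|x\|^d},
\]
where $|\mathbb S|$ is the surface measure (the counting measure if $d=1$). In polar coordinates,
\[
\int_{\Delta(t)}u[z]=\mathcal Mz(t):=\frac1{|\mathbb S|}\int_{\mathbb S}z\Big(\frac{t\,\sigma(\omega)}{\|\omega\|_\Delta}\Big)\dd\omega .
\]
In the variable $\ln t$, the operator $\mathcal M$ is an average of translations by $O(\ell/R)$. Hence $z:=\sum_{i<N}(1-\mathcal M)^iy$ is supported in $[R/3,3R]$ and satisfies (\ref{y}). Moreover, $y-\mathcal Mz=(1-\mathcal M)^Ny$ is an average of differences of order $N$, so
\begin{equation}\label{Mz}
\|(y-\mathcal Mz)(t)\|_2\le Ca(\ell/m)^N\le Ca\Lambda^{-N}\le Cb .
\end{equation}
The function $u:=u[z]$ satisfies $\|\partial^ku(x)\|_2\le Cb\ell^{-|k|}$.

The shift $u\Theta$, with $\Theta$ from Lemma~\ref{ctrl}, would leave the error $\int_{\Delta(t)}u\xi$. We prevent this error from accumulating in $t$. Put $w=\Lambda\ell\le m$. Divide $[R/4,4R]$ into intervals $I$ of length $w/4$, and let $S_I=\{x:\|x\|_\Delta\in I\}$. Then $|S_I|\asymp wR^{d-1}$.

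Let $z_I$ increase from $0$ to $1$ within the middle third of $I$, with $|z_I^{(k)}|\le Cw^{-k}$, and put $u_I=u[z_I]$. As $\Lambda$ is large, $u_I$ is supported in $S_I$. It has integral one, and $|\partial^ku_I|\le C\ell^{-|k|}/(wR^{d-1})$. For every non-random Borel set $E\subset S_I$,
\begin{equation}\label{cell}
\Big\|\int_Eu_I\xi\Big\|_2\le C\Lambda^{-1/2},\qquad\Big\|\int_Eu\xi\Big\|_2\le C\mathsf e .
\end{equation}
The first bound follows from (\ref{xi}) and $\ell\le R$. The second needs an argument, because $u$ is random. On $S_I$ the function $\sigma$ ranges over an interval $[v_0,v_1]$ of length $O(w)$, and
\[
z'(\sigma(x))=z'(v_0)+\int_{v_0}^{v_1}z''(v)\mathbf 1_{\{\sigma(x)>v\}}\dd v,\qquad\|z'(v_0)\|_2+\int_{v_0}^{v_1}\|z''(v)\|_2\dd v\le\frac{Ca}m .
\]
Now apply (\ref{xi}) to the non-random functions $\sigma(x)\|x\|^{-d}\mathbf 1_E(x)\mathbf 1_{\{\sigma(x)>v\}}$, whose $L_2$-norms are at most $CR^{1-d}(wR^{d-1})^{1/2}$, and use the product bound for polynomials.

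Define
\[
A_I=\int_{S_I}u\xi,\qquad A_I'=\int u_I\xi,\qquad\tilde u=u-\sum_Iu_I\,A_I\sum_{i<N}(-A_I')^i ,
\]
and let $\bh_\ell$ correspond to $h=\tilde u\Theta$. Since $\mathsf e\le bwR^{d-1}$, we still have $\|\partial^k\tilde u(x)\|_2\le Cb\ell^{-|k|}$. So (\ref{e1}) follows from (\ref{CM}) and Lemma~\ref{ctrl}. Next,
\[
e_k^\ell=(y-\mathcal Mz)(t_k)-\int_{\Delta(t_k)}\big(\tilde u(1+\xi)-u\big).
\]
The integrand has norm $O(b\ell^{d/2})$ at each point, which with (\ref{Mz}) gives (\ref{e3}). Its integral over a whole shell $S_I$ equals $A_I(-A_I')^N$ and has norm $O(\mathsf e\,r^{-d})$. There are $O(r)$ shells. At most one of them is cut by $\partial\Delta(t_k)$, and it contributes $O(\mathsf e)$ by (\ref{cell}). This proves (\ref{e2}).

\emph{Step 3. Telescoping.} Write
\[
y=D_{\bh_{m/\Lambda}}\bY_s+\sum_{\Lambda\le\ell<m/\Lambda}D_{\bh_\ell-\bh_{2\ell}}\bY_s+e^\Lambda,
\]
and use the trivial representation for $e^\Lambda$. Put $T=R^{d/2}m^{(d+\kappa\alpha)/2-j\alpha}$. Since $1\le m\le R\le4r$, we have $T\le Cr^\gamma$. Also
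\[
b^2R^{d-1/2}m^{(1+\kappa\alpha)/2}=(m/R)^{(d-1)/2}\,T\le T .
\]
For $\ell=m/\Lambda$ we have $\mathsf e\le a$. So the first term has norm $O(a)$, and by (\ref{e1}) it costs $C\Lambda^{d/2}T$. A middle term equals $e^{2\ell}-e^\ell$ and costs
\[C\Lambda^{1/2}b^2R^{d-1/2}\ell^{(1+\kappa\alpha)/2}\le C\Lambda^{1/2}T.\]
By (\ref{e2}) and (\ref{e3}), the last term costs $C\Lambda^{d+1}b^2R^{d-1/2}\le C\Lambda^{d+1}T$. Finally, each of $R,m,\ell$ takes $O(\ln r)$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $F\in C_c^\infty(\R^n)$ and $q\ge2$. For two terms of Lemma~\ref{dec}, the chain rule and duality give
\[
\E\,\nabla^2F(\bY_s)(y^i,y^{i'})=\sum_k\E\,y_k^{i'}D_{\bh^i}\big(\partial_kF(\bY_s)\big)=\sum_k\E\,\partial_kF(\bY_s)\,D^*(y_k^{i'}\bh^i).
\]
Here $\|D^*(y_k^{i'}\bh^i)\|_2\le C\mathsf h_i\mathsf y_{i'}$. The Hessian is symmetric, so we may exchange $i$ and $i'$. We choose the order for which
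\[\mathsf h_i\mathsf y_{i'}\le(\mathsf h_i\mathsf y_i\,\mathsf h_{i'}\mathsf y_{i'})^{1/2}\le C\Lambda^{2d}r^\gamma.\]
Sum over all pairs and take $\theta$ small. We obtain a random vector $\mathbf w_s$, polynomial in $s$ and independent of the choice of $F$, such that
\begin{equation}\label{second}
\frac{\mathrm d^2}{\mathrm ds^2}\E F(\bY_s)=\E\langle\nabla F(\bY_s),\mathbf w_s\rangle,\qquad\sup_{|s|\le1}\big\|\max_k|\mathbf w_{s,k}|\big\|_q\le Cr^{\gamma+\delta}.
\end{equation}

Let $s(v)$ be an independent Brownian motion started at $0$ and stopped at its exit time $T$ from $(-1,1)$. Let $\mu_v$ be the law of $\bY_{s(v)}$. By It\^o's formula and (\ref{second}), the weakly continuous curve $\mu_v$ solves the continuity equation $\partial_v\mu_v+\operatorname{div}(\mathbf b_v\mu_v)=0$ with
\[
\mathbf b_v(y)=\tfrac12\E\big(\mathbf 1_{\{T>v\}}\mathbf w_{s(v)}\mid\bY_{s(v)}=y\big).
\]
By Jensen's inequality, $\max_k|\mathbf b_{v,k}|$ has $L_q(\mu_v)$-norm at most $Cr^{\gamma+\delta}P(T>v)^{1/q}$.

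The superposition principle \cite[Theorem 8.2.1]{AGS} states the following. If a weakly continuous probability solution of the continuity equation on $[0,v_0]$ satisfies $\int_0^{v_0}\int\|\mathbf b_v\|^q\dd\mu_v\dd v<\infty$ for some $q>1$, then there is a random absolutely continuous curve $\mathbf x(v)$ with marginals $\mu_v$ and $\mathbf x'(v)=\mathbf b_v(\mathbf x(v))$ almost everywhere. By Minkowski's inequality and the exponential tail of $T$,
\[
\W_q(\mu_0,\mu_{v_0})\le Cr^{\gamma+\delta}\int_0^\infty P(T>v)^{1/q}\dd v\le Cr^{\gamma+\delta}.
\]
Since $\kappa$ is even and all the other indices are odd, the change $\zeta\mapsto-\zeta$ shows that $\bY_{-1}$ and $\bY_1$ have the same law. Hence $\mu_{v_0}$ converges weakly to this law as $v_0\to\infty$. Lower semicontinuity of $\W_q$ gives (\ref{goal}).
\end{proof}

\section{Rate of convergence}\label{s5}

Call an index $j>\kappa$ \emph{doubled} if $\kappa$ is even and $j$ is odd. Put $\nu_j=2(j-\kappa)$ for doubled $j$ and $\nu_j=j-\kappa$ otherwise, and let
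\[
\nu:=\min\{\nu_j:\ j>\kappa,\ C_j\ne0\},\qquad\min\emptyset=\infty .
\]
Thus $\nu\ge1$ for odd $\kappa$ and $\nu\ge2$ for even $\kappa$, with equality if $C_{\kappa+1}\ne0$.

\begin{theorem}\label{main}
Let Assumption~\ref{A} hold, and let $G\in L_p(\phi)$, $d/\beta<p\le2$, have Hermite rank $\kappa$.

If $\tau<0$, then as $r\to\infty$
\begin{align*}
\W_p(Y_r,X_\kappa)&=o(r^{-\varkappa})&&\text{for all }\ \varkappa<\varkappa_\W:=\min\Big(\frac{\nu\alpha}2,\,-\tau,\,\beta-\frac dp\Big),\\
\pi(Y_r,X_\kappa)+\rho(Y_r,X_\kappa)&=o(r^{-\varkappa})&&\text{for all }\ \varkappa<\varkappa_\pi:=\min\Big(\frac{\nu\alpha}2,\,-\tau,\,\frac{p\beta-d}{p+1}\Big).
\end{align*}

If $\tau=0$, then $\W_p(Y_r,X_\kappa)=O(g(r))$ and $\pi(Y_r,X_\kappa)+\rho(Y_r,X_\kappa)=O(g^a(r))$ for all $a<1$.
\end{theorem}

\begin{rem}
For $p=2$ the last entries of the minima are $(d-\kappa\alpha)/2$ and $(d-\kappa\alpha)/3$. Since
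\[\frac{\alpha(d-\kappa\alpha)}{d-(\kappa-1)\alpha}<\min(\alpha,d-\kappa\alpha),\]
the exponent $\varkappa_\pi$ is strictly larger than (\ref{old}). For example, let $d=\kappa=2$, $\alpha=1/4$ and $\tau=-1/2$. Then (\ref{old}) equals $1/14$, whereas $\varkappa_\pi\ge1/4$. For $\tau=0$, the rate $g^{2/3}$ of \cite{ALOV} is replaced by $g^a$. Formally setting $d=1$ and $\beta=1/2$ turns $(p\beta-d)/(p+1)$ into Borovkov's exponent for independent summands \cite{Bor}.
\end{rem}

\begin{proof}
Write $Y_r=Y_r'+Y_r''$, where the two terms come from $\Pi G$ and $G-\Pi G$. By Lemma~\ref{std}(a),
\begin{equation}\label{tail}
\big\||Y_r''|_1\big\|_p\le Cr^{d/p-\beta+\delta}.
\end{equation}

Let $\tau<0$. Put $c_j=\kappa!\,C_jL_\infty^{(j-\kappa)/2}/(j!\,C_\kappa)$ and
\[
T_r(t)=r^{-\beta}\Big(X_\kappa(rt)+\sum_{\kappa<j<J}c_jX_j(rt)\Big).
\]
By Lemma~\ref{std}(b), for every $q<\infty$,
\begin{equation}\label{poly}
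\big\||Y_r'-T_r|_1\big\|_q\le Cr^{-\min(-\tau,\,(d-\kappa\alpha)/2)+\delta}.
\end{equation}
A term of $T_r$ whose index is not doubled has norm $O(r^{-\nu_j\alpha/2})$. We remove all such terms and apply Theorem~\ref{odd} to the rest, with $j_0$ the least doubled index such that $c_{j_0}\neq0$, if there is one. By self-similarity,
\[
\W_q(Y_r',X_\kappa)\le Cr^{-\min(\nu\alpha/2,\,-\tau,\,(d-\kappa\alpha)/2)+\delta}\qquad\text{for all }q<\infty .
\]
Since $\beta-d/p\le(d-\kappa\alpha)/2$, this and (\ref{tail}) give the bound on $\W_p$. For $\pi$, use $\pi\le\W_q^{q/(q+1)}$, with large $q$ for the pair $(Y_r',X_\kappa)$ and with $q=p$ for the pair $(Y_r,Y_r')$.

Let $\tau=0$. Then $g$ decays more slowly than any power of $r$. Lemma~\ref{std}(c) gives $\W_q(Y_r',X_\kappa)\le Cg(r)$ for all $q$, and we conclude in the same way.

Finally, the functional $y\mapsto\max_i(y(t_i)-z_i)$ is $1$-Lipschitz on $C[0,1]$. By Theorem~\ref{conc}, $\rho\le\pi+C\pi^a$ for every $a\in(0,1)$.
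\end{proof}

\begin{rem}
For a single window, the shape of $\Delta$ is used only in Theorem~\ref{odd}. Let $\Delta$ be any bounded Borel set with non-empty interior, as allowed in \cite{ALOV}. The variance bounds of Lemma~\ref{std} and the proof of Theorem~\ref{conc} with $t_*=1$ remain valid. For $p=2$ they give every Kolmogorov exponent below $\min(\alpha/2,-\tau,(d-\kappa\alpha)/3)$, which still exceeds (\ref{old}).
\end{rem}

We now show that no entry of $\varkappa_\W$ or $\varkappa_\pi$ can be improved. Write $\W_q(r)$ and $\pi(r)$ for the distances between $Y_r$ and $X_\kappa$.

\begin{theorem}\label{low}
Let $\eta$ satisfy Assumption~\ref{A}, and let $d/\beta<p\le2$.

{\rm(i)} Let $\tau<0$, and let $G\in L_p(\phi)$ be any function of rank $\kappa$. If $\nu\alpha/2$ is strictly smaller than the other two entries of $\varkappa_\W$, then $\W_q(r)=r^{-\nu\alpha/2+o(1)}$ for $1\le q\le p$. If the same holds for $\varkappa_\pi$, then $\pi(r)=r^{-\nu\alpha/2+o(1)}$.

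{\rm(ii)} Let $G=H_\kappa$ and $|L(2r)/L(r)-1|\ge cg(r)$ for large $r$. Then $\W_1(r)+\W_1(2r)\ge cg(r)$ and $\pi(r)+\pi(2r)\ge cg^{1+\delta}(r)$.

{\rm(iii)} Let $\tau<0$. For every $\delta>0$ there is $G\in L_p(\phi)$ of rank $\kappa$ such that, for large $r$,
\[
\W_1(r)\ge r^{-(\beta-d/p)-\delta},\qquad\pi(r)\ge r^{-(p\beta-d)/(p+1)-\delta}.
\]

Consequently, for any $d,\kappa,\alpha,p,\Delta$ and $\tau<0$, the suprema of the exponents valid for all $\eta$ and $G$ are $\varkappa_\W$ for $\W_q$, $1\le q\le p$, and $\varkappa_\pi$ for $\pi$, taken with $\nu=1$ for odd $\kappa$ and $\nu=2$ for even $\kappa$.
\end{theorem}

\begin{proof}
Suppose that real random variables $A,A'$ have all moments bounded uniformly in $r$, and let $F(x)=x^k$ or $F(x)=|x|$. H\"older's inequality, applied under nearly optimal couplings, gives
\begin{equation}\label{mom}
|\E F(A)-\E F(A')|\le C\min\big(\W_1(A,A'),\pi(A,A')\big)^{1-\delta}.
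\end{equation}

(i) The hypothesis implies $\nu\alpha<d-\kappa\alpha$, so every index with $\nu_j=\nu$ is less than $J$. By (\ref{tail}), (\ref{poly}) and (\ref{mom}), it suffices to find a moment of $T_r(1)$ that differs from the same moment of $X_\kappa(1)$ by at least $cr^{-\nu\alpha/2}$. We omit the argument $1$. In law,
\[T_r=X_\kappa+\sum_jc_jr^{-(j-\kappa)\alpha/2}X_j.\]
If $\nu$ is attained at a doubled index, the second moment works, by orthogonality of chaoses.

Otherwise $\nu$ is attained at a single index $j$, which is not doubled. Choose $k\ge j$ with $k\kappa+j$ even. For doubled $i$ we have $\E X_\kappa^kX_i=0$ by parity. Hence
\[
\E T_r^{k+1}-\E X_\kappa^{k+1}=(k+1)c_j\,r^{-\nu\alpha/2}\,\E X_\kappa^kX_j+o(r^{-\nu\alpha/2}).
\]
There is a loopless multigraph with degrees $j,\kappa,\dots,\kappa$, because their sum is even and $j\le k\kappa$. The covariance of $\zeta$ is non-negative and equals $l\|x\|^{-\alpha}$ for $\|x\|\ge1$. So the diagram formula for $\zeta$, together with (\ref{ref}), gives $\E X_\kappa^kX_j>0$.

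(ii) We have $Y_{2r}(1/2)=2^{-\beta}(L(r)/L(2r))^{\kappa/2}Y_r(1)$, whereas $X_\kappa(1/2)$ has the law of $2^{-\beta}X_\kappa(1)$. So at least one of $\E|Y_r(1)|$ and $\E|Y_{2r}(1/2)|$ differs from its limit by $cg(r)$ or more. This gives the bound on $\W_1$, and (\ref{mom}) gives the bound on $\pi$.

(iii) Let $G_0(w)=e^{aw^2/2}$ with $0<a<1/p$. Put $G_1=G_0-\Pi G_0$, $G=H_\kappa+G_1$ and $S(t)=\int_{\Delta(t)}G_1(\eta)$. We show that high values of $\eta$ produce near-jumps of $S$, which $X_\kappa$ cannot imitate.

Let $\mathcal G$ be the set of points $x\in(\ln r)\mathbb Z^d$ with $r/4\le\|x\|_\Delta\le r/2$. It has $r^{d+o(1)}$ elements. For $x\in\mathcal G$ put
\[
\nabla_xV=\sum_{i=0}^{2d}(-1)^i\binom{2d}iV\big(\|x\|_\Delta+\tfrac12-i\big),\qquad\mathcal N(V)=\max_{x\in\mathcal G}|\nabla_xV| .
\]
The seminorm $\mathcal N$ is at most $4^d|V|_r$. By Lemma~\ref{diff}, for all $q<\infty$,
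\begin{equation}\label{smooth}
\|\mathcal N(X_\kappa)\|_q+\|\mathcal N(I_\kappa)\|_q\le r^{(d-1)/2+o(1)}.
\end{equation}
Also $\nabla_xS=\int\varphi_x(y)G_1(\eta(y))\dd y$, where $|\varphi_x|\le4^d$, and $\varphi_x(y)=1$ for $\|y-x\|\le\varepsilon_0$ with a fixed $\varepsilon_0>0$.

Fix $b\ge0$ and put $u=\sqrt{2(d+b)\ln r}$. Then
\[
\E\,\nabla_xS\,\mathbf 1_{\{\eta(x)>u\}}=\int\varphi_x(y)\Psi(B(y-x))\dd y .
\]
By Mehler's formula, $\Psi$ is the difference between
\[
\Psi_0(s)=\int_u^\infty\frac{e^{a(s)w^2/2}}{\sqrt{1-a+as^2}}\,\phi(w)\dd w,\qquad a(s):=\frac{as^2}{1-a+as^2},
\]
and its Taylor polynomial of degree $J-1$ at $s=0$. The function $a(s)$ increases with $|s|$, and $a(1)=a$.

Since $\eta$ has a spectral density, $B$ is continuous, vanishes at infinity, and $|B(y)|\le s_0<1$ for $\|y\|\ge\varepsilon_0$. Derivatives in $s$ produce only polynomial factors in $w$. So, by Taylor's formula,
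\[|\Psi(s)|\le|s|^Jr^{(d+b)(a(s_0)-1)+o(1)},\qquad|s|\le s_0.\]
By (\ref{BJ}), the region $\|y-x\|>\varepsilon_0$ contributes at most $r^{(d+b)(a(s_0)-1)+o(1)}$ in absolute value. On the remaining ball, $\Psi_0\ge0$ and the Taylor polynomial is at most $r^{-d-b+o(1)}$ in absolute value. For every $s_1<1$ we have $B(y-x)\ge s_1$ on a smaller ball of fixed radius. Letting $s_1\to1$, we obtain, uniformly in $x$,
\[\E\,\nabla_xS\,\mathbf 1_{\{\eta(x)>u\}}\ge r^{(d+b)(a-1)+o(1)}.\]

Let $Z$ be the number of $x\in\mathcal G$ with $\eta(x)>u$. Then
\[
\E\,\mathcal N(S)Z\ge r^{a(d+b)-b+o(1)},\qquad\E Z=r^{-b+o(1)} .
\]
The sum of the values of $\eta$ at $k$ distinct points of $\mathcal G$ has variance $k+o(1)$. So all $k$ values exceed $u$ with probability at most $r^{-k(d+b)+o(1)}$. Hence $\|Z\|_q\le r^{o(1)}$ for every $q$.

Let $E=\{\mathcal N(S)>r^{a(d+b)-\delta}\}$. The complement of $E$ contributes a negligible part of $\E\,\mathcal N(S)Z$. By H\"older's inequality and Lemma~\ref{std}(a), for every large $q$,
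\[
r^{a(d+b)-b+o(1)}\le\|\mathcal N(S)\|_p\|Z\|_qP(E)^{1-1/p-1/q}\le r^{d/p+o(1)}P(E)^{1-1/p-1/q}.
\]
Choose $a$ close enough to $1/p$, and use (\ref{smooth}) together with $(d-1)/2<d/p$. For small $\delta$ and large $r$ we get
\[
P\big(\mathcal N(K)>r^{(d+b)/p-2\delta}\big)\ge r^{-b-\delta}.
\]
Compare this with (\ref{smooth}) for $X_\kappa$ and divide by $r^\beta$. The choice $b=0$ gives the bound on $\W_1$. The choice $b=(p\beta-d)/(p+1)$, for which $(d+b)/p-\beta=-b$, gives the bound on $\pi$. One value of $a$ serves both choices, and $\delta$ is arbitrary.

For the last statement, take a smooth $L$ that vanishes near zero and equals $c(1+x^\tau)$ for $x\ge1$. With a suitable $c$ and $g(r)=r^\tau$, it satisfies Assumption~\ref{A} and the hypothesis of (ii). If the minimum is attained at its second or third entry, use (ii) or (iii). Otherwise use (i) with $G=H_\kappa+H_{\kappa+1}$.
\end{proof}

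\section{Conclusion}\label{s6}

We have determined the optimal Prokhorov and Wasserstein exponents in the functional non-central limit theorem for the classes $L_p(\phi)$, $d/\beta<p\le2$. These include the whole class of functions considered in \cite{ALOV}. Three effects govern the rate: the next Wiener chaoses, the remainder of the slowly varying factor, and the tail of $G$. When the first effect dominates, the exponent is exact for each individual function and field.

Three questions are not settled here. For a particular function with more than two moments, such as an indicator, the entries $(d-\kappa\alpha)/2$ and $(d-\kappa\alpha)/3$ need not be optimal. The Kolmogorov bound is derived from the Prokhorov bound, and we do not claim that it is optimal in the metric $\rho$. Finally, for $\tau<0$ our results identify the exponents but not the factors of order $r^{o(1)}$.

\begin{thebibliography}{99}\small
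\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{ALO} V. Anh, N. Leonenko and A. Olenko. On the rate of convergence to Rosenblatt-type distribution. \emph{J. Math. Anal. Appl.} 425 (2015), 111--132.
\bibitem{ALOV} V. Anh, N. Leonenko, A. Olenko and V. Vaskovych. On rate of convergence in non-central limit theorems. arXiv:1703.05900 (2017).
\bibitem{AB} N. S. Arkashov and I. S. Borisov. Gaussian approximation to the partial sum processes of moving averages. \emph{Siberian Math. J.} 45 (2004), no.~6.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bor} A. A. Borovkov. On the rate of convergence for the invariance principle. \emph{Theory Probab. Appl.} 18 (1973), 207--225.
\bibitem{BC} S. Bourguin and S. Campese. Approximation of Hilbert-valued Gaussians on Dirichlet structures. arXiv:1905.05127 (2019).
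\bibitem{BN} J.-C. Breton and I. Nourdin. Error bounds on the non-normal approximation of Hermite power variations of fractional Brownian motion. \emph{Electron. Commun. Probab.} 13 (2008), 482--493.
\bibitem{CCK} E. Cs\'aki, M. Cs\"org\H o and R. Kulik. Strong approximations for long memory sequences based partial sums, counting and their Vervaat processes. arXiv:1302.3740 (2013).
\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.
\bibitem{HM} M. Hairer and J. C. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006), 993--1032.
\bibitem{LO} N. Leonenko and A. Olenko. Sojourn measures of Student and Fisher--Snedecor random fields. \emph{Bernoulli} 20 (2014), 1454--1483.
\bibitem{Mol} E. Moldavskaya. Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals. arXiv:2609.13320 (2026).
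\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{OV} A. Olenko and V. Vaskovych. Non-central limit theorems for functionals of random fields on hypersurfaces. arXiv:1810.09285 (2018).
\bibitem{SH} A. Sly and C. Heyde. Nonstandard limit theorem for infinite variance functionals. \emph{Ann. Probab.} 36 (2008), 796--805.
\bibitem{Taq} M. S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.
\end{thebibliography}
\end{document}
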